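\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\PP}{{\bf P}}
\newcommand{\cO}{{\cal O}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Real Fano threefolds attaining the Smith--Thom bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harnack's theorem on the number of ovals has an analogue in every dimension,
the Smith--Thom inequality, and one may ask in which deformation families
this inequality is sharp.
We prove that it is sharp in each of the 105 families of Fano threefolds.
Among the threefolds with nontrivial intermediate Jacobian, sharpness had been
established mainly for complete intersections (see \cite{Kr1,Kr2,Kr3,De}).
To treat double coverings we apply Smith theory a second time, to the deck
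transformation of the real part, and we construct the branch surfaces by
the methods of Viro \cite{Vi}.
Most of the other families are reached by blow-ups and Sarkisov links.
The corresponding statement for Calabi--Yau threefolds is false.
\end{abstract}

\section{Statement of results}

Varieties are projective and nonsingular unless we say otherwise.
For a real variety $X$ let $\R X$ and $\C X$ be its real and complex parts.
Homology is taken with coefficients in $\Z_2$, and $b_*$ is the total Betti
number. The Smith--Thom inequality and congruence state that
$b_*(\C X)-b_*(\R X)$ is nonnegative and even.
If this number is zero, $X$ is called an M-variety.

Complex Fano threefolds form 105 deformation families \cite{MM,IP}.
We use the descriptions and the numbering of \cite[Ch.~12]{IP}; the family
added in the erratum to \cite{MM} has number 4.13.
The integral cohomology of a Fano threefold has no torsion (see
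\cite{IP,FM}), so
\[
b_*(\C X)=2+2\rho+2h,
\]
where $\rho$ is the Picard number of $\C X$ and $h=h^{1,2}$.

A del Pezzo threefold is a Fano threefold $V$ with $-K_V=2D$; its degree is
$e=D^3$. We call a real del Pezzo surface $D$ {\em split} if it is the blow-up
of $\PP^2$ at real points. We call a nonsingular real anticanonical curve on $D$
{\em good} if one of its real components bounds a disk in $\R D$.

We prove two theorems.

\begin{theorem}\label{main}
Each of the 105 families of Fano threefolds contains an M-variety.
Thus the maximum of $b_*(\R X)$ over the real members of a family is
$2+2\rho+2h$.
\end{theorem}

\begin{theorem}\label{double}
Let $V$ be a real del Pezzo threefold of degree $e\ge3$, and let
$D\in|-\frac12K_V|$ be a split surface containing a good curve.
Let $r$ be the rank of the intersection form on $H_*(\R V\setminus\R D)$.
Then there is a real double covering $X\to V$, branched along a nonsingular
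anticanonical surface, such that
\[
b_*(\R X)\ge 24+2r.
\]
\end{theorem}

\noindent{\bf Remark:} Krasnov found M-varieties among cubic threefolds and
among intersections of two or three quadrics \cite{Kr1,Kr2,Kr3}, and
Demory \cite{De} constructed M-hypersurfaces in $\PP^4$.
Real threefolds of genus 12 were described in \cite{KS}.
The construction of M-hypersurfaces in all dimensions announced by Itenberg
and Viro is unpublished (see \cite{BS}), and we do not use it.
Fanelli and Mangolte \cite{FM} derive from the Smith--Thom inequality bounds
for the number of components of real Fano threefolds.
For other constructions of M-varieties of dimension at least three see
\cite{BS,Fu}.

\section{Lemmas on Betti numbers}

The first lemma is standard (see \cite{DK}); part c) is the Borel--Swan
inequality.

\begin{lemma}\label{standard}
\begin{itemize}
\item[a)] Blowing up a real subvariety $Z$ of codimension $c$ increases
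$b_*(\R X)$ by $(c-1)b_*(\R Z)$ and $b_*(\C X)$ by $(c-1)b_*(\C Z)$.
In particular, the blow-up of an M-variety along an M-variety is an M-variety.
\item[b)] Toric varieties with the standard real structure are M-varieties.
So are products of M-varieties and projectivizations of real vector bundles
over them.
\item[c)] If $F$ is the fixed point set of a smooth involution $\tau$ of a
closed manifold $M$, then
$b_*(M)\ge b_*(F)+2\,{\rm rk}(1+\tau_*)$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{flop}
If real threefolds $X$ and $X'$ are isomorphic over $\R$ outside subvarieties
of dimension at most one, then $b_*(\R X)=b_*(\R X')$.
\end{lemma}

\begin{proof}
The virtual Poincar\'e polynomial \cite{MP} is an additive invariant of real
algebraic sets. Its degree is the dimension, and for a compact nonsingular set
it is the usual Poincar\'e polynomial.
Hence the difference $p(t)$ of the Poincar\'e polynomials of $\R X$ and $\R X'$
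has degree at most one.
By Poincar\'e duality $t^3p(1/t)=p(t)$, so $p=0$.
\end{proof}

We shall also use the identity
\begin{equation}\label{surf}
b_*(F)=4b_0(F)-\chi(F)
\end{equation}
for a closed surface $F$.

\section{Proof of Theorem \ref{double}}\label{pf2}

The branch surface will be a perturbation of $2D$, and its branch curve over
$D$ will be a perturbation of a double curve.
Such perturbations go back to Hilbert and Wiman for curves; for surfaces see
\cite{Bi}.

Let $E=\{k=0\}\subset D$ be a good curve.
Its image in $\PP^2$ is a nonsingular cubic.
So $\R E$ consists of an oval $O$, bounding a disk in $\R D$, and a second
component $J$.
A real section of $-K_D|_E$ has $e$ zeros, and an even number of them lie on
$O$. If we prescribe $e-1$ general zeros on $J$, the last one therefore lies on
$J$ too. Let $l$ be such a section, and let $l'$ be a general real section
close to $l$. Both extend to $D$.
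The product $q=ll'$ is positive on $O$ and has $2e$ simple zeros on $J$.

For small $\eps>0$ the curve
\[
Z=\{k^2=\eps q\}\subset D
\]
is nonsingular. The set $\{k^2\le\eps q\}\subset\R D$ consists of $e$ disks
along $J$ and an annulus along $O$.
Hence $\R Z$ has $e+2$ components, and $Z$, which has genus $e+1$, is an
M-curve. Put $B=\{k^2\ge\eps q\}$.
Since $\chi(\R D)=e-8$, we have $\chi(B)=-8$.
The set $B$ is disconnected, because one of its components is a disk inside $O$.

Let $g$ be a real equation of $D$ in $V$. As $H^1(V,\cO(D))=0$, the section
$k^2-\eps q$ extends to a real section $f$ of $\cO(2D)$.
For small $\eta>0$ the surface $S=\{g^2=\eta f\}$ is nonsingular and
equivariantly diffeomorphic to the double covering of $D$ branched along $Z$,
with real part over $B$.
So $\chi(\R S)=-16$ and $b_0(\R S)\ge2$. By (\ref{surf}), $b_*(\R S)\ge24$.

Let $X$ be the covering $w^2=g^2-\eta f$, and let $\tau(w)=-w$.
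The fixed point set of $\tau$ on $\R X$ is $\R S$.
Choose cycles $a_1,\dots,a_r,c_1,\dots,c_r$ in a compact set
$K\subset\R V\setminus\R D$ with $a_i\cdot c_j=\delta_{ij}$.
If $\eta$ is small, the preimage of $K$ in $\R X$ consists of two disjoint
sheets $w=\pm g\sqrt{1-\eta f/g^2}$.
Lift the cycles to the first sheet. Then
$(1+\tau_*)a_i\cdot c_j=\delta_{ij}$, so ${\rm rk}(1+\tau_*)\ge r$.
Lemma \ref{standard}c) gives the theorem. \qed

\section{Lemmas on del Pezzo threefolds}

Let $V_e$, $e\le5$, denote a del Pezzo threefold of degree $e$.
Let $W\subset\PP^2\times\PP^2$ be the flag variety, and let $V_7$ be the
blow-up of $\PP^3$ at a point.

\begin{lemma}\label{good}
Every split del Pezzo surface of degree at least 4 contains a good curve.
So does some split cubic surface.
\end{lemma}

\begin{proof}
Complete the blown-up points to five real points $p_1,\dots,p_5$ in general
position. Take the lines $p_1p_2$ and $p_3p_4$, and a real line through $p_5$
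passing close to their intersection point.
These lines bound a small triangle which contains no $p_i$.
Add to the product of their equations a small multiple of a real cubic form
vanishing at the $p_i$ and nowhere on the triangle.
For one of the two signs we get a nonsingular cubic with an oval inside the
triangle. To obtain a cubic surface, take also a general real point $p_6$ on
the third line, away from the triangle.
\end{proof}

Let $D\in|-\frac12K_V|$ be split of degree at most 7, and let $I$ be the image
of $H_*(\R D)$ in $H_*(\R V)$.
It contains the classes of a point, of a real line of $D$, and of $\R D$.
The last two have intersection number 1, so $\dim I\ge3$.
By duality, the image of $H_*(\R V\setminus\R D)$ is $I^\perp$, and
\begin{equation}\label{compl}
b_*(\R V\setminus\R D)=b_*(\R V)+b_*(\R D)-2\dim I.
\end{equation}
If $\dim I=3$, then $I\cap I^\perp$ is spanned by the class of a point. Hence
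\begin{equation}\label{rank}
\dim I=3\quad\Longrightarrow\quad r=b_*(\R V)-4 .
\end{equation}

Two plane quartics will be needed. Let $a=0$ and $c=0$ be ellipses meeting at
four real points, with $ac>0$ on the four lunes, and let $\eps>0$ be small.
If $b$ is a definite quadratic form, the curve $ac=\eps b^2$ has four ovals.
If instead $b$ vanishes at exactly one of the four points, we get a quartic
$\Gamma$ with one node. Its real part is a figure eight together with two ovals
bounding empty disks. The normalization of $\Gamma$ is an M-curve of genus 2.

\begin{lemma}\label{dp}
Each of the families $V_3$, $V_4$, $V_5$, $W$, $(\PP^1)^3$, $V_7$ contains an
M-variety $V$ with a split surface $D\in|-\frac12K_V|$ such that $D$ contains
a good curve and $r\ge2h(V)$.
\end{lemma}

\begin{proof}
In the last four cases $h=0$, so by Lemma \ref{good} we need only an M-variety
with a split $D$. The varieties $W$, $(\PP^1)^3$, $V_7$ are M-varieties by
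Lemma \ref{standard}b).
In $W=\{\sum x_iy_i=0\}$ take the surface $\sum a_ix_iy_i=0$ with distinct real
$a_i$. In $(\PP^1)^3$ take $x_0y_0z_0=x_1y_1z_1$.
In $V_7$ take the strict transform of a one-sheeted hyperboloid through the
blown-up point.

The split quintic del Pezzo surface is a real linear section of $Gr(2,5)$, so
it is a hyperplane section of a real $V_5$.
A real line of $D$ is nonzero in $H_1(\R V_5)$.
Therefore $b_*(\R V_5)\ge4=b_*(\C V_5)$.

\smallskip
{\em The case of $V_4$.}
Blow up the node of $\Gamma$ and five general points of its figure eight.
We get a split cubic surface $D'\subset\PP^3$ with an M-curve $A$ of genus 2
and degree 5. Two components of $\R A$ bound disks in $\R D'$.
The blow-up $\tilde P$ of $\PP^3$ along $A$ is also the blow-up of a real
$V=V_4$ along a line (family 2.19). The second contraction is given by the
cubics through $A$. By Lemma \ref{standard}a), $b_*(\R V)=4+6-2=8$, so $V$ is an
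M-variety.
The quadric through $A$ cuts out on $D'$ the curve $A$ and a real line $T$.
The map $\tilde P\to V$ contracts $T$ and takes $D'$ to a split hyperplane
section $D$.

The group $H_2(\R\tilde P)$ is spanned by the preimages of a plane and of the
three components of $\R A$.
A loop in $\R D'$ has even intersection with the two components that bound
disks. So the image of $H_1(\R D')$ in $H_1(\R\tilde P)$ has dimension at
most 2. This image contains the nonzero class of $\R T$, which vanishes in
$\R V$. Since $H_1(\R D')$ maps onto $H_1(\R D)$, we get $\dim I=3$.
By (\ref{rank}), $r=4$.

\smallskip
{\em The case of $V_3$.}
Let $D=\{C=0\}\subset\PP^3$ be a split cubic surface with a good plane section
$E=\{k=0\}$. Define $O$ and $J$ as in Section \ref{pf2}.
In the plane $k=0$ take a line $l=0$ meeting $J$ at three points.
It misses the disk $\Delta$ bounded by $O$ in this plane.
Take a quadratic form $p$ that is indefinite on this line and positive at the
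three points. For small $\eta>0$ the ternary form $q=l^2-\eta p$ has signature
$(2,1)$, is positive on $\Delta$, and has six simple zeros on $J$.

Put $Q=k^2-\eps q$ with small $\eps>0$. The quadric $Q=0$ is nonsingular and
transversal to $D$, so the cubic $C+x_0Q=0$ in $\PP^4$ has one node and no other
singularities. Let
\[
V=\{C+x_0Q+sx_0^3=0\},\qquad 0<s\ll\eps .
\]
This is a nonsingular cubic with hyperplane section $D=\{x_0=0\}$.
We shall prove that
\begin{equation}\label{17}
b_*(\R V\setminus\R D)\ge17 .
\end{equation}
We have $b_*(\R V)\le14$, $b_*(\R D)=9$ and $\dim I\ge3$.
So (\ref{compl}) and (\ref{17}) force $b_*(\R V)=14$ and $\dim I=3$, and then
$r=10$ by (\ref{rank}).

The manifold $\R V\setminus\R D$ is the boundary of
$N=\{C+Q+s\le0\}\subset\R^4$.
By the Mayer--Vietoris sequence and Alexander duality,
\[
b_*(\R V\setminus\R D)=b_*(N)+\dim H^*_c(N).
\]
Consider $C$ and $Q$ as functions on the sphere $S^3$. The ray through a point
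of $S^3$ meets $N$ in a closed half-line over the set
$U_1=\{C<0\}\cup\{C=0,\ Q<0\}$. It meets $N$ in a compact interval over
\[
U_2=\{C>0,\ Q<0,\ 4|Q|^3\ge27sC^2\},
\]
and all other rays miss $N$.
Hence $N$ is homotopy equivalent to $U=U_1\cup U_2$, and
$H^*_c(N)=H^*_c(U_2)$.

The surfaces $C=0$ and $Q=0$ are transversal and $s$ is small. So the pair
$(U,U_1)$ is homotopy equivalent to $(\{C\le0\}\cup\{Q\le0\},\{C\le0\})$, and
$U_2$ is homeomorphic to $\{C>0,\ Q\le0\}$.
The set $\{Q\le0\}$ is a thin layer around the annulus
$\Omega=\{k=0,\ q\ge0\}\subset S^3$.
Thus both $H_*(U,U_1)$ and $H^*_c(U_2)$ have the same Betti numbers as the pair
\[
\Lambda=(\Omega\cap\{C\ge0\},\ \Omega\cap\{C=0\}).
\]

The set $\Omega\cap\{C=0\}$ consists of six arcs and two circles.
The antipodal map exchanges the two sides of $C=0$, so $\chi(\Lambda)=-3$.
One of the two lifts of $\Delta$ lies in $\{C\ge0\}$ and gives a nonzero class
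in $H_2(\Lambda)$. Therefore $b_1(\Lambda)\ge4$ and $\dim H^*_c(N)\ge5$.

The boundary of this lift also bounds a disk in the surface $C=0$, since $E$ is
good. The two disks form a cycle, so $b_2(U)\ge1$.
Next, $\chi(\{C\le0\})=\chi(\R D)=-5$, hence $\chi(U)=-5-3=-8$.
It follows that $b_1(U)\ge10$ and $b_*(N)\ge12$. This proves (\ref{17}).
\end{proof}

\section{Branch surfaces}\label{branch}

The next lemma is a case of Viro's gluing construction. Proving maximality by
counting spheres and the Euler characteristic is also a known device (see
\cite{Vi,Be}).

Let $Y$ be $\PP^2$ or $\PP^1\times\PP^1$ with the standard real structure, and
let $L$, $M$ be line bundles on $Y$.
Let $G_j$, $0\le j\le m$, be real sections of $L\otimes M^j$.
We assume that their zero curves are nonsingular (possibly empty), and that
$G_j$ and $G_{j+1}$ meet transversally, in $n_j$ points, all of them real.
Let $z$ be the fiber coordinate of $M$. In the projective completion of $M$
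consider the surface
\[
S=\Big\{\sum_j t^{j^2}z^{m-j}G_j=0\Big\}.
\]
If $G_0=1$, then $S$ misses the section at infinity, and we may contract this
section.

\begin{lemma}\label{floors}
Suppose that the curves $G_j$, $0<j<m$, have altogether $\nu$ ovals with the
following property: the oval bounds a disk which contains no other component of
$G_j$ and on which $G_{j-1}G_{j+1}>0$.
Then for small $t>0$ the surface $S$ is nonsingular and
\[
b_*(\R S)\ge4(\nu+1)-m\chi(\R Y)+\sum_j n_j .
\]
\end{lemma}

\begin{proof}
Put $u=t^{1-2j}z$ and $v=t^{2j+1}/z$. In these coordinates $S$ is given by
\[
uv=t^2,\qquad G_j+uG_{j-1}+vG_{j+1}+O(t^2)=0 .
\]
So as $t\to0$ it degenerates to a chain of $m$ surfaces, the blow-ups of $Y$
at $G_j\cap G_{j+1}$, which cross normally along the curves $G_j$.
Smoothing along circles does not change the Euler characteristic, hence
$\chi(\R S)=m\chi(\R Y)-\sum n_j$.

Over a disk as in the statement, two adjacent surfaces contain the disks
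$u=-G_j/G_{j-1}$ and $v=-G_j/G_{j+1}$. On them $u$ and $v$ have the same sign,
so the smoothing $uv=t^2$ joins the two disks into a sphere.
These spheres do not exhaust $\R S$. Now apply (\ref{surf}).
\end{proof}

We use Harnack curves \cite{Mi}. For every lattice polygon with $g$ interior
points, the corresponding toric surface contains an M-curve of genus $g$ with
this Newton polygon. It avoids the fixed points of the torus and meets the toric
boundary transversally at real points. It has $g$ ovals bounding empty disks in
$(\R^*)^2$. Lemma \ref{floors} gives the following five surfaces.

\begin{center}
\begin{tabular}{clcccc}
&surface&degrees of $G_j$&$\nu$&$\sum n_j$&$b_*(\R S)\ge$\\ \hline
a)&quartic in $\PP^3$&$0,1,2,3,4$&1&20&24\\
b)&sextic in $\PP(1,1,1,2)$&$0,2,4,6$&3&32&45\\
c)&$(2,4)$ in $\PP^1\times\PP^2$&$4,4,4$&3&32&46\\
d)&$(2,2)$ in $\PP^1\times\PP^2$&$2,2,2$&0&8&10\\
e)&quartic on a quadric cone&$(j,j)$, $j\le4$&5&40&64
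\end{tabular}
\end{center}

In a), b), c) we have $Y=\PP^2$. For $G_{m-1}$ take a Harnack cubic or quartic,
and let $l=0$ be a coordinate line.
For $G_{m-2}$ and $G_m$ take products of general real lines close to $l$,
slightly perturbed so as to be nonsingular.
The product $G_{m-2}G_m$ is close to an even power of $l$, so it is positive on
the disks bounded by the ovals. In a) let $G_1$ be a secant of the conic $G_2$.
In d) take conics such that consecutive ones meet at four real points.

In e) we have $Y=\PP^1\times\PP^1$. Let $G_3$ be a Harnack curve of bidegree
$(3,3)$. Let $l=0$ be a nonsingular $(1,1)$-curve close to the union of two
intersecting boundary lines.
It meets $G_3$ at six real points and misses the disks bounded by the four
ovals. Choose $G_4$ close to $l^4$ as above.
Put $G_2=l^2-\eps q$, where $q$ has four simple real zeros on $l$ and is
positive on an arc $\alpha$ containing the six points.
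Then $G_2$ meets $G_3$ at twelve real points.
It has an oval disjoint from $G_3$, along the second arc where $q$ is positive.
Let $G_1$ meet $l$ at two points of $\alpha$, and choose its sign so that
$G_1G_3>0$ on the disk bounded by this oval. This gives $\nu=4+1$.
The surface misses the vertex of the cone. So it persists when the cone is
deformed to a nonsingular real quadric in $\PP^4$.

\section{Lemma on M-curves}

Let $Q^3\subset\PP^4$ be the real quadric of signature $(3,2)$. It is the only
nonsingular real quadric threefold containing real lines, and it is an
M-variety.

\begin{lemma}\label{curves}
\begin{itemize}
\item[a)] M-curves are Zariski dense among the curves in $\PP^3$ of genus and
degree $(g,d)=(1,7)$, $(3,6)$, $(3,7)$, $(5,7)$ or $(7,9)$.
\item[b)] The quadric $Q^3$ contains M-curves spanning $\PP^4$ with
$(g,d)=(0,4)$, $(1,5)$, $(2,6)$ and $(2,7)$. The last one can be taken general.
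\item[c)] There are M-curves among the complete intersections of types $(1,3)$,
$(2,2)$, $(2,3)$, $(3,3)$ in $\PP^3$, and of types $(1,2)$, $(2,2)$ in $Q^3$.
\end{itemize}
\end{lemma}

\begin{proof}
a) These Hilbert schemes of nonsingular curves are irreducible (see
\cite{BL1}). A general member is an abstract curve embedded by four sections of
$\cO(p_1+\dots+p_d)$ in the first three cases, of $K-p_1$ in the fourth, and of
$K-p_1-p_2-p_3$ in the fifth.
Small real deformations of an M-curve are M-curves, and they are Zariski dense
in the moduli space. Real points $p_i$ and real sections are Zariski dense too.

b) A split quartic del Pezzo surface lies on a pencil of real quadrics.
The nonsingular ones contain real lines, so they are copies of $Q^3$.
Choose the five blown-up points so that the following plane curves pass through
the indicated ones: a conic through two points; an M-cubic through four points;
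the quartic $\Gamma$ through its node and four other points; or $\Gamma$ through
its node and three other points. The strict transforms have the required genera
and degrees, and none of them lies in a hyperplane.

The last curve lies on no quadric outside the pencil, since its residual class
in $|-2K|$ has degree 1 and square $-3$.
Pairs consisting of such a curve and a quadric containing it form a nonsingular
irreducible variety. So the real pairs close to ours are Zariski dense in it.

c) For $(1,3)$ and $(2,2)$ in $\PP^3$ embed an M-curve of genus one.
For $(2,3)$ take the curve $Z$ of Section \ref{pf2} on a cubic surface.
For $(3,3)$ take a Harnack curve in $|\cO(3)|$ on the toric cubic $xyz=w^3$.
In $Q^3$ take the curves $E$ and $Z$ on a split quartic del Pezzo surface.
\end{proof}

\section{Proof of Theorem \ref{main} for $\rho=1$}

Let $X_{2g-2}$ denote the Fano threefold of index one and genus $g$.
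We have already treated $\PP^3$, $Q^3$, $V_3$, $V_4$ and $V_5$.

\smallskip
{\em Double coverings with a prescribed branch surface.}
By Lemma \ref{standard}c), a real double covering $X$ branched along $S$
satisfies $b_*(\R X)\ge b_*(\R S)$.
The surfaces a), b), e) of Section \ref{branch} give $V_2$, $V_1$, $X_4$.
For these $b_*(\C X)=24$, $46$, $64$.
For $V_1$, the hypersurface $w^2=F$ in $\PP(1,1,1,2,3)$, we get
$b_*(\R X)\ge45$, and the Smith--Thom congruence gives 46.
Viro's M-sextic in $\PP^3$ \cite{Vi} has $b_*=108$ and gives $X_2$, for which
$h=52$.

\smallskip
{\em Double coverings of del Pezzo threefolds.}
The double coverings of $V_3$, $V_4$, $V_5$ branched along anticanonical surfaces
belong to the families $X_6$, $X_8$, $X_{10}$. They have $h=20$, $14$, $10$, so
in each case $b_*(\C X)=24+4h(V)$.
Theorem \ref{double} and Lemma \ref{dp} give M-varieties.

\smallskip
{\em Sarkisov links.}
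In each line of the following table, the blow-up of $Y$ along a general curve
$A$ of the given genus and degree differs by a flop from the blow-up of $X$
along $A'$.

\begin{center}
\begin{tabular}{ccccl}
$Y$&$(g,d)$&$X$&$h(X)$&$A'$ and reference\\ \hline
$\PP^3$&$(7,9)$&$X_{12}$&7&twisted cubic, \cite[Table 2]{BL1}\\
$V_3$&$(0,4)$&$X_{14}$&5&point, \cite{Ta,BL2}\\
$\PP^3$&$(3,7)$&$X_{16}$&3&line, \cite[\S4.3]{IP}, \cite{BL1}\\
$Q^3$&$(2,7)$&$X_{18}$&2&line, \cite[\S4.3]{IP}\\
$\PP^3$&$(1,7)$&$X_{22}$&0&elliptic curve, \cite[Table 2]{BL1}
\end{tabular}
\end{center}

In the second line $Y$ may be any nonsingular cubic and $A$ any rational normal
quartic on it \cite[Theorem A]{BL2}.
The cubic of Lemma \ref{dp} contains such a curve with real points.
Indeed, a real conic through two blown-up points gives a rational quartic on $D$.
Its normal bundle $\cal N$ in $V_3$ is an extension of $\cO_{\PP^1}(4)$ by
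$\cO_{\PP^1}(2)$. So the curve is unobstructed, and $H^0({\cal N})$ maps onto
the 5-dimensional space $H^0(\cO_{\PP^1}(4))$.
Deformations that stay in a hyperplane account for only 4 of these dimensions.
Hence a general small real deformation spans $\PP^4$.
In the other lines take for $A$ an M-curve from Lemma \ref{curves}.

The Picard group of the blow-up of $Y$ is generated by real divisors.
So the flop and the second contraction are defined over $\R$.
By Lemmas \ref{standard}a) and \ref{flop},
\[
b_*(\R X)\ge b_*(\R Y)+b_*(\R A)-\beta,
\]
where $\beta=2$ in the first four lines and $\beta=4$ in the last.
The right-hand sides are 18, 14, 10, 8, 4. These are the numbers $4+2h(X)$.
All 17 families with $\rho=1$ are now treated.

\section{Proof of Theorem \ref{main} for $\rho\ge2$}

{\em Double coverings.}
The surfaces c) and d) of Section \ref{branch} give M-varieties in the families
2.2 ($h=20$) and 2.18 ($h=2$).
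The families 2.6, 2.8, 3.1 contain the double coverings of $W$, $V_7$,
$(\PP^1)^3$ branched along anticanonical surfaces.
They have $b_*(\C X)=24$, so Theorem \ref{double} applies.

\smallskip
{\em Blow-ups of the M-varieties found above.}
By Lemma \ref{standard}a) it is enough to find centers that are M-varieties.
\begin{itemize}
\item 2.1 and 2.3: the centers are elliptic curves in $V_1$ and $V_2$.
In Section \ref{branch} a real point of the plane outside the curves $G_j$ has
$m$ distinct real preimages in $S$, if $t$ is small.
So the elliptic curve over this point is an M-curve.
\item 2.5, 2.10, 2.14, 3.7, 3.11, 4.1: blow up the good curve $E$ in
$V_3$, $V_4$, $V_5$, $W$, $V_7$, $(\PP^1)^3$.
\item 2.11, 2.16, 2.19, 2.20, 2.22, 2.26: the centers are lines, conics and
twisted cubics in $V_3$, $V_4$, $V_5$. Take them on the split surface $D$.
\item 2.4, 2.9, 2.12, 2.15, 2.25, 2.28, 3.6, 3.14: blow up $\PP^3$ along curves
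from Lemma \ref{curves}a) and c). In 3.6 blow up also a general real line, and
in 3.14 a general real point.
\item 2.7, 2.13, 2.17, 2.21, 2.23: blow up $Q^3$ along curves from
Lemma \ref{curves}b) and c).
\item 3.4: blow up the M-variety 2.18 along the conic that is the fiber over
$\PP^2$ through a general real point.
\item 3.9 and 4.2: blow up the cone over the Veronese surface, or over a
one-sheeted hyperboloid, at the vertex. The result is toric.
Then blow up a plane M-quartic, or an M-curve of bidegree $(2,2)$, in the base
of the cone.
\item 3.3: the divisor $s_0(t_0a+t_1b)+s_1(\eps t_0b+t_1c)=0$ in
$\PP^1\times\PP^1\times\PP^2$ is the blow-up of $\PP^1\times\PP^2$ along a curve
isomorphic to the quartic $ac=\eps b^2$. This quartic can be taken with four
ovals.
\end{itemize}

{\em The family 3.2.}
Here $h=3$, so we need $b_*(\R X)=14$. The family contains the threefolds
\[
x_0^2\,\big(a_1(v)u_0^2+a_2(v)u_1^2\big)+l_1(v)x_1^2+l_2(v)x_2^2=0
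\]
in $\PP(\cO\oplus\cO(-1,-1)^{\oplus2})$ over $\PP^1_u\times\PP^1_v$.
The $a_i$ are cubic, the $l_i$ are linear, and their eight roots are distinct.
Put $y_i=x_0u_i$. Then $X$ is the blow-up of the quadric bundle
\[
X'=\{a_1y_0^2+a_2y_1^2+l_1x_1^2+l_2x_2^2=0\}\to\PP^1_v
\]
along the real rational curve $y_0=y_1=0$.

Take $l_1=v$ and $l_2=1-v$. Let all roots be real, and let $a_1<0$ on $[0,1]$.
Then no real fiber is empty. The circle $\R\PP^1_v$ is divided into eight arcs,
over which the fibers are alternately spheres and tori.
At each end of an arc with torus fibers, a circle of class $(1,\pm1)$ vanishes.
Two such classes have intersection number $0$ or $\pm2$.
So $\R X'$ is the connected sum of an $S^2$-bundle over $S^1$ and four
manifolds, each of which is $S^1\times S^2$ or $\R\PP^3$.
Hence $b_*(\R X')=12$ and $b_*(\R X)=14$.

\smallskip
{\em The remaining families.} They all have $h=0$.
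Lemma \ref{standard}b) covers the toric families (2.33--2.36, 3.25--3.31,
4.9--4.12, 5.2, 5.3).
It also covers the five products of $\PP^1$ with a split del Pezzo surface for
$\rho\ge6$, and the $\PP^1$-bundles 2.24, 2.32, 3.17, 3.24 over toric surfaces.
The others are obtained by blowing up points and rational curves, and the centers
can be taken real with real points:
\begin{itemize}
\item in $\PP^3$ (2.27, 2.30, 3.12, 3.18, 4.6), $V_7$ (3.16, 3.23),
$\PP^1\times\PP^2$ (3.5, 3.21, 3.22, 4.5) and $(\PP^1)^3$ (4.3, 4.8, 4.13),
parametrize the centers by real polynomials;
\item in $Q^3$ (2.29, 2.31, 3.10, 3.15, 3.19, 3.20, 4.4, 5.1) the centers are
points, lines, conics, and exceptional fibers over points of a conic;
\item in $W$ take two real fibers for 4.7, and for 3.13 the curve
$t\mapsto\big((1:t:t^2),(t^2:-2t:1)\big)$;
\item for 3.8 blow up the threefold 2.24, given by $\sum x_iy_i^2=0$, along a
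nonsingular conic $x={\rm const}$ with real points.
\end{itemize}
This exhausts the list of \cite{MM} and proves Theorem \ref{main}. \qed

\section{Failure of Theorem \ref{main} for Calabi--Yau threefolds}

Let $\omega=e^{2\pi i/3}$ and $E=\C/\Z[\omega]$. Let $X$ be the crepant
resolution of $E^3/\langle\omega\rangle$.
It is a rigid Calabi--Yau threefold, and complex conjugation gives it a real
structure with real points.

The automorphism ${\rm diag}(\omega,1,1)$ acts on $H^{3,0}(X)$ by $\omega$.
It makes the rank two lattice $H^3(X;\Z)/{\rm Tors}$ a $\Z[\omega]$-module.
Any real structure $c$ exchanges $H^{3,0}$ and $H^{0,3}$, so
$c\,\omega\,c=\omega^{-1}$ on this lattice.
On an M-variety $c$ acts trivially modulo 2 (see \cite{DK}).
This would give $\omega\equiv\omega^{-1}\pmod2$, which is false.
So no real structure makes $X$ an M-variety.

\begin{thebibliography}{99}
\bibitem{Be} B. Bertrand, Euler characteristic of primitive T-hypersurfaces and
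maximal surfaces, J. Inst. Math. Jussieu 9 (2010); arXiv:math/0602534.
\bibitem{Bi} F. Bihan, Asymptotiques de nombres de Betti d'hypersurfaces
projectives r\'eelles, arXiv:math/0312259.
\bibitem{BL1} J. Blanc, S. Lamy, Weak Fano threefolds obtained by blowing-up a
space curve and construction of Sarkisov links, Proc. London Math. Soc. 105
(2012); arXiv:1106.3716.
\bibitem{BL2} J. Blanc, S. Lamy, On birational maps from cubic threefolds,
North-West. Eur. J. Math. 1 (2015); arXiv:1409.7778.
\bibitem{BS} E. Brugall\'e, F. Schaffhauser, Maximality of moduli spaces of
vector bundles on curves, arXiv:2111.10959.
\bibitem{DK} A. Degtyarev, V. Kharlamov, Topological properties of real algebraic
varieties: du c\^ot\'e de chez Rokhlin, Russian Math. Surveys 55 (2000).
\bibitem{De} A. Demory, Four families of maximal real algebraic hypersurfaces in
$\R\PP^4$, arXiv:2310.18086.
\bibitem{FM} A. Fanelli, F. Mangolte, A rationality criterion for real Fano
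threefolds, arXiv:2507.04012.
\bibitem{Fu} L. Fu, Maximal real varieties from moduli constructions,
arXiv:2303.03368.
\bibitem{IP} V. A. Iskovskikh, Yu. G. Prokhorov, Fano varieties, Encyclopaedia
Math. Sci. 47, Springer, 1999.
\bibitem{KS} J. Koll\'ar, F.-O. Schreyer, Real Fano 3-folds of type $V_{22}$,
The Fano Conference, Univ. Torino, 2004.
\bibitem{Kr1} V. A. Krasnov, Rigid isotopy classification of real
three-dimensional cubics, Izv. Math. 70 (2006), 731--768.
\bibitem{Kr2} V. A. Krasnov, Real three-dimensional biquadrics, Izv. Math. 74
(2010), 781--804.
\bibitem{Kr3} V. A. Krasnov, Maximal intersections of three real quadrics,
Izv. Math. 75 (2011), 569--587.
\bibitem{MP} C. McCrory, A. Parusi\'nski, Virtual Betti numbers of real algebraic
varieties, C. R. Math. Acad. Sci. Paris 336 (2003).
\bibitem{Mi} G. Mikhalkin, Real algebraic curves, the moment map and amoebas,
Ann. of Math. 151 (2000).
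\bibitem{MM} S. Mori, S. Mukai, Classification of Fano 3-folds with $B_2\ge2$,
Manuscripta Math. 36 (1981); Erratum, ibid. 110 (2003).
\bibitem{Ta} K. Takeuchi, Some birational maps of Fano 3-folds, Compositio Math.
71 (1989).
\bibitem{Vi} O. Ya. Viro, Construction of multicomponent real algebraic surfaces,
Soviet Math. Dokl. 20 (1979).
\end{thebibliography}

\end{document}
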